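\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\OSU}{\varOmega^{SU}}
\newcommand{\OU}{\varOmega^U}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[On symplectic Calabi--Yau representatives]{On connected symplectic
Calabi--Yau representatives\\ in the special unitary bordism ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Chern numbers of closed connected symplectic manifolds with
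$c_1=0$ have positive density among the Chern numbers of all $SU$-manifolds, in
each odd complex dimension $n\ge5$ and each even complex dimension $n\ge30$.
More precisely, they include all nonzero points of a sublattice of finite index
that lie in a certain cone with nonempty interior. In the remaining dimensions
$n\ge4$ the same holds with the loss of at most one in the rank. The manifolds
are assembled from toric degenerations of abelian varieties, by means of a
substitute for the connected sum which preserves the condition $c_1=0$.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Milnor, every complex bordism class contains a nonsingular
algebraic variety, provided that disconnected varieties are allowed. Hirzebruch
asked which classes contain a connected one. The same question can be put for
any geometric structure, and the difficulty is always the same: the connected sum
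destroys the structure.

For the special unitary bordism ring $\OSU$, L\"u and Panov~\cite{LP} showed that
the polynomial generators of $\OSU\otimes\Z[\frac12]$ in real dimensions $>8$ can
be represented by quasitoric manifolds. These admit connected sums, but their
stably complex structures have to be altered by hand to make $c_1$ vanish.
Limonchenko, L\"u and Panov~\cite{LLP} then generated the same ring by
Calabi--Yau hypersurfaces in toric varieties. This leaves the $SU$-version of
Hirzebruch's problem: which classes contain a Calabi--Yau manifold
(see~\cite[\S13]{CLP})? A generating set says little about it, as Calabi--Yau
manifolds cannot be added. If the K\"ahler ones form finitely many deformation
types in each dimension, as is often conjectured in the simply connected case,
then only finitely many classes have a connected K\"ahler representative.

We consider the problem for \emph{symplectic Calabi--Yau manifolds}, that is,
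closed connected symplectic manifolds with $c_1=0$ in integral cohomology. In
real dimension four the answer is finite: by Bauer~\cite{Ba} and Li~\cite{Li},
the signature is $0$ or~$-16$, so only two classes occur. In real dimension six,
Fine and Panov~\cite{FP10,FP13} found examples with arbitrary fundamental group
and arbitrarily large Betti numbers; see also Torres and Yazinski~\cite{TY}.
There, however, the Euler characteristic is the only Chern number. Without the
condition $c_1=0$, the Chern numbers of connected symplectic manifolds in real
dimensions six and eight were determined by Halic~\cite{Ha} and
Pasquotto~\cite{Pa}.

Let $\varLambda_n$ be the lattice of Chern numbers of $SU$-manifolds of real
dimension~$2n$. Its rank $r_n$ is the number of partitions of $n$ into
parts~$\ge2$. Our main result (Theorem~\ref{main}) is the following. If $n\ge5$
is odd, or $n\ge30$ is even, then there are $r_n$ linearly independent elements
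of $\varLambda_n$ \emph{all} of whose nonzero combinations with nonnegative
integer coefficients are realised by symplectic Calabi--Yau manifolds. For every
other $n\ge4$ there are $r_n-1$ such elements. In the first range of dimensions,
the realised classes therefore have positive density in~$\varLambda_n$, and
satisfy no polynomial relation beyond those valid for all $SU$-manifolds. For
every $n\ge5$, each nonzero linear function on $\varLambda_n$ is unbounded on
them (Corollary~\ref{cor}). We do not determine the set of realised classes
exactly, and our examples are not simply connected.

The proof has two parts. The first is a way of adding manifolds. Gompf's
symplectic sum~\cite{Go} of two Calabi--Yau manifolds along a hypersurface $F$
has $c_1=-2[F]$. We cancel this by inserting a flat torus bundle with positive
first Chern class. Bundles of that kind over compact Shimura curves were recently
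used by Wu~\cite{Wu} for another purpose, and we also use his six-dimensional
example. The summands must contain the same hypersurface. We arrange this by
trading hypersurfaces for simpler ones, using Gompf's device of perturbing a
Lagrangian torus into a symplectic one. To reach nonzero Todd genus, everything
is done equivariantly and followed by a Kummer resolution, as in~\cite{FP10}.

The second part supplies enough summands. They come from Mumford's
degenerations of abelian varieties~\cite{Mu}, whose special fibres are unions of
toric manifolds. As in~\cite{LP}, their characteristic numbers reduce to sums of
binomial coefficients.

From now on, \emph{dimension} means half the real dimension.

\section{Kummer manifolds, symplectic sums and Chern numbers}
We denote by $s_i$ the characteristic class given by the sum of the $i$th powers
of the Chern roots. For a partition $\mu=(i_1,\ldots,i_l)$, we denote by $s_\mu$
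the \emph{product} $s_{i_1}\cdots s_{i_l}$.

Let $\varGamma_b=(\Z/2)^b$, with generators $\iota_1,\ldots,\iota_b$. A
\emph{Kummer manifold of rank $b$} is a closed connected symplectic manifold $X$
with a symplectic $\varGamma_b$-action of the following local form. The
stabiliser of each point $x$ is generated by a subset $\{\iota_j\colon j\in J\}$,
and
\[
  \T_xX\cong\C^r\oplus\bigoplus_{j\in J}\C^2_j,
\]
where $\iota_j$ acts as $-1$ on $\C^2_j$ and trivially on the other summands.
Ranks add under products. A \emph{volume form} on $X$ is a nowhere vanishing
invariant section of the canonical bundle of an invariant compatible almost
complex structure. Volume forms are considered up to homotopy.

Let $T=\R^2/\Z^2$ be the torus of area one, of rank~$0$. Let $K=T\times T$, of
rank~$1$, with the involution~$-1$. We set
\[
  A(a,b)=T^a\times K^b
\]
and give this torus the constant volume form.

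\begin{construction}\label{res}
Let $X$ be a Kummer manifold. The singularities of $X/\iota_1$ form a bundle of
cones $\C^2/\pm1$ over the fixed set of~$\iota_1$. A symplectic cut~\cite{Le} by
the circle rotating the cones replaces each of them by its minimal resolution.
This can be done equivariantly. Every element that fixes a point of the fixed
set acts on the normal space by~$\pm1$, so the result is a Kummer manifold of
rank~$b-1$. After $b$ steps we obtain a closed connected symplectic
manifold~$R(X)$.

As an almost complex manifold, $R(X)=\widehat X/\varGamma_b$, where $\widehat X$
is obtained by blowing up the fixed sets of $\iota_1,\ldots,\iota_b$ in turn.
The minimal resolution of $\C^2/\pm1$ is crepant. Hence, if $X$ has a volume
form, then $R(X)$ is a symplectic Calabi--Yau manifold. We write
\[
  \rho(X)=[R(X)]\in\OU.
\]
Then $\rho(X\times X')=\rho(X)\rho(X')$, and $\rho(K)$ is the class of a K3
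surface.
\end{construction}

\begin{lemma}\label{sres}
Let $X$ be a Kummer manifold of rank $b$ and dimension $m\ge4$, with an invariant
map $\pi$ to a closed oriented surface~$\varSigma$. Assume that the normal bundle
of the fixed set of each $\iota_j$ is pulled back from~$\varSigma$, and that the
classes $s_i(\T X)$ with $i\ge2$ are supported on finitely many fibres of~$\pi$.
Then $s_\mu[R(X)]=2^{-b}s_\mu[X]$ for every partition $\mu$ of $m$ into
parts~$\ge3$.
\end{lemma}
\begin{proof}
Let $p\colon\widehat X\to X$ and $q\colon\widehat X\to R(X)$ be the projections,
of degrees $1$ and~$2^b$. In $K$-theory,
$q^*\T R(X)-p^*\T X=\xi_1+\cdots+\xi_b$, where $\xi_j$ is supported on the $j$th
exceptional divisor and is given by a fibrewise construction on the $j$th normal
bundle. This bundle is the pullback of a $2$-plane bundle $N_j$
over~$\varSigma$. Therefore $\xi_j$ is pulled back from the Thom space of the
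tautological line bundle over~$\C P(N_j)$, a space of real dimension six. It
follows that $s_i(\xi_j)=0$ for $i\ge4$, and that $s_3(\xi_j)$ can be supported
over any chosen point of~$\varSigma$.

Expand $q^*s_\mu(\T R(X))$. A term containing some $s_3(\xi_j)$ has at least one
more factor, as $m\ge4$. That factor is supported on finitely many fibres, so
the term vanishes. What remains is $p^*s_\mu(\T X)$.
\end{proof}

Let $F$ be a Kummer manifold with a volume form $\varOmega_F$. A \emph{copy
of~$F$} in a Kummer manifold $X$ of the same rank is an equivariant symplectic
embedding of $F\times D^2$, where $D^2\subset\C$ is a small disc with trivial
action. By the symplectic neighbourhood theorem, it suffices to embed $F$ with an
equivariantly trivial normal bundle. A volume form defined outside $F\times0$ has
a \emph{pole of order $d$} along the copy if it equals
$\varOmega_F\wedge z^{-d}dz$ there. We say that \emph{$X$ contains $F$} if $X$
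has a volume form without poles, and a copy of $F$ on which this form is
$\varOmega_F\wedge dz$.

Given copies of $F$ in $X$ and $X'$, the symplectic sum $X\#_FX'$ of
Gompf~\cite{Go} is again a Kummer manifold. Its gluing map is the identity
on~$F$, and on the annulus it is homotopic to $z\mapsto\varepsilon/z$. So volume
forms with poles of orders $d$ and $d'$ fit together whenever $d+d'=2$. Computing
Chern numbers with connections that are products on the neck, we get
\begin{equation}\label{sum}
  \rho(X\#_FX')=\rho(X)+\rho(X')-\rho(F\times\C P^1).
\end{equation}

\section{Flat torus bundles and connected sums}
By a \emph{flat $A(a,b)$-bundle} we mean one with structure group
$Sp(2a,\Z)\times Sp(4,\Z)^b$. This group commutes with~$\varGamma_b$. The total
space $H$ of a flat bundle over a closed oriented surface $\varSigma$ is a Kummer
manifold. Its symplectic form is the sum of the flat fibre form and an area form
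of~$\varSigma$. The bundle $\T H$ is the pullback of $\T\varSigma\oplus V$, where
$V$ is the associated flat symplectic vector bundle. Hence $H$ has a fibrewise
constant volume form with poles of orders $d_1,\ldots,d_q$ along $q$ fibres
whenever
\begin{equation}\label{deg}
  d_1+\cdots+d_q=\chi(\varSigma)+\deg V.
\end{equation}

For $N$ divisible by $24$, let $\E\to C$ be the elliptic modular surface of
level~$N$, see~\cite{Sh}. It has a section, and its singular fibres lie over the
cusps and are all of type~$I_N$. If $c$ is the number of cusps, then the Hodge
bundle $\lambda$ has the even degree $cN/12$, and the complement of the cusps
has Euler characteristic~$-cN/6$.

We call $A(a,b)$ \emph{admissible} if $a+2b\ge3$ and $(a,b)\ne(1,1)$.

\begin{lemma}\label{flat}
Let $A=A(a,b)$ be admissible, and let $d$ be an even integer. Then there is a
flat $A$-bundle $H\to\varSigma$ with $\chi(\varSigma)+\deg V=d$ which is trivial
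over a one-holed torus in~$\varSigma$.
\end{lemma}
\begin{proof}
Adding a handle with trivial monodromy lowers $\chi(\varSigma)+\deg V$ by~$2$.
So it is enough to obtain arbitrarily large even values. If $a=1$, we let the
monodromy act trivially on the factor $T$ and set $e=2b$. Otherwise we set
$e=a+2b$. In both cases $e\ge3$.

Remove small discs around the cusps of~$C$. The first homology of the fibres of
$\E$ gives a flat $SL(2,\Z)$-bundle $L$ over the remaining
surface~$\varSigma_0$. Over each boundary circle, the invariant vector
trivialises $L$ as a complex line bundle. The relative degree of $L$ is
$\pm\deg\lambda$, and we orient $\varSigma_0$ so that it equals $cN/12$. Take the
sum of $e$ copies of~$L$. In each factor $Sp(2r,\Z)$ of the structure group on
which it acts, we have $r\ge2$, and the monodromy around a boundary circle is
conjugate to $u(\pm NI)$, where
$u(S)=\left(\begin{smallmatrix}I&S\\0&I\end{smallmatrix}\right)$.

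Embed $SL(r,\Z)$ in $Sp(2r,\Z)$ by $g\mapsto\operatorname{diag}(g,(g^t)^{-1})$.
Then $[g,u(S)]=u(gSg^t-S)$. For $g=I+E_{ij}$ and
$S=\pm\frac N2(E_{ij}+E_{ji})$ with $i\ne j$, this commutator is
$u(\pm NE_{ii})$. So the whole boundary monodromy is a product of $e$ commutators
of elements that preserve the oriented Lagrangian subspace spanned by the
invariant vectors.

We can therefore extend the flat bundle over one-holed surfaces of genus~$e$,
attached to the $c$ boundary circles. Over these surfaces $V$ is the
complexification of an oriented real bundle, so the boundary trivialisation of
$\det V$ extends. Thus $\deg V=ecN/12$, and
\[
  \chi(\varSigma)+\deg V=c\Bigl(\frac{(e-2)N}{12}+1-2e\Bigr).
\]
Both terms on the left are even, and the right hand side tends to infinity
with~$N$.
\end{proof}

\begin{remark}
For $(a,b)=(3,0)$ and $d>0$, we obtain an aspherical symplectic manifold of real
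dimension eight with $c_1[\omega]^3>0$. The examples of Wu~\cite{Wu} with this
property begin in real dimension ten.
\end{remark}

If $a>0$, then $R(H)$ is a flat $T^a$-bundle, and its tangent bundle is pulled
back from a manifold of smaller dimension. Hence
\begin{equation}\label{zero}
  \rho(H)=0\quad\text{for every flat $A(a,b)$-bundle $H$ with $a>0$}.
\end{equation}

\begin{lemma}\label{add}
Let $F=A(a,b)\times P$, where $A(a,b)$ is admissible and either $a>0$ or
$\rho(P)=0$. If $X$ and $X'$ contain $F$, then there is a Kummer manifold $X''$
containing $F$ with $\rho(X'')=\rho(X)+\rho(X')$. If $X'$ also contains a
manifold $F'$ disjoint from the given copy of~$F$, then $X''$ contains~$F'$.
\end{lemma}
\begin{proof}
Take $H$ from Lemma~\ref{flat} with $d=4$, and give it a volume form with poles of
order $2$ along two fibres. Glue $X$ and $X'$ to $H\times P$ along the two
resulting copies of~$F$. The volume forms fit together, and a third fibre
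provides a copy of~$F$. By~\eqref{zero} or the assumption on $P$, we have
$\rho(H\times P)=0$ and $\rho(F)=0$. Now apply~\eqref{sum}.
\end{proof}

To use this lemma we need many manifolds containing the same~$F$. Let $B$ be a
Kummer manifold with a volume form. A \emph{neck} in $B$ with fibre $A=A(a,b)$ is
an open subset identified, equivariantly and symplectically, with a flat
$A$-bundle over an annulus $\{|r|<\varepsilon,\ \theta\in\R/\Z\}$ with area form
$dr\wedge d\theta$. We require that the volume form be fibrewise constant there,
and that $d\theta$ extend to a closed invariant $1$-form $\eta$ on~$B$. The neck
is \emph{straight} if the bundle is trivial and the volume form is
$\varOmega_A\wedge d(r+i\theta)$. For example, $T$ has a straight neck whose
fibre is a point.

\begin{lemma}\label{rim}
Let $B$ have a straight neck with fibre $A$, and let $B'$ have a neck with
fibre~$A'$. Then the form $\omega_B+\omega_{B'}+\eta\wedge\eta'$ on $B\times B'$
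is a symplectic deformation of the product form. With this form, $B\times B'$
contains $A\times M$, where $M$ is a flat $A'$-bundle over~$T$. Furthermore,
\begin{itemize}
\item[(a)] $\rho(M)=0$, and $M$ has a straight neck with fibre~$A'$;
\item[(b)] if the neck of $B'$ is straight, then $M=A'\times T$ with the constant
volume form;
\item[(c)] if $B=T$, then $B\times B'$ also contains $B'$, disjointly from~$M$.
\end{itemize}
\end{lemma}
\begin{proof}
The top power of $\omega_B+\omega_{B'}+t\,\eta\wedge\eta'$ does not depend
on~$t$. Indeed, $(\eta\wedge\eta')^2=0$, and the term linear in $t$ has odd
degree on each factor. So all these forms are symplectic, and the product volume
form deforms with them.

Over the product of the two annuli, the form for $t=1$ is the sum of the fibre
forms and
\[
  dr\wedge d\theta+dr'\wedge d\theta'+d\theta\wedge d\theta'
  =d(\theta+r')\wedge d(\theta'-r)+dr'\wedge dr.
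\]
The right hand side is the form of $T\times D^2$. This gives a copy of
$A\times M$ around $\{r=r'=0\}$, where $M$ has trivial monodromy along $\theta$
and the monodromy of the neck of $B'$ along~$\theta'$.

The induced volume form is fibrewise constant. Its winding number along $\theta$
is zero. If the neck of $B'$ is straight, so is its winding number
along~$\theta'$. This proves (b), and shows that an annulus around the
$\theta$-circle gives a straight neck in~$M$. The tangent bundle of $R(M)$ is
pulled back from its quotient by the $\theta$-circle, so $\rho(M)=0$.

For (c), take $\{x\}\times B'$ with $x\in T$ outside the neck. The forms restrict
to $\omega_{B'}$ on it for all~$t$.
\end{proof}

A \emph{block} is a Kummer manifold with a volume form and a straight neck whose
fibre is admissible.

\begin{construction}\label{cap}
Let $X$ be a Kummer manifold with a volume form whose only pole has even order
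$d$ and lies along a copy of an admissible~$A$. Take $H$ from Lemma~\ref{flat},
with a pole of order $2-d$ along one fibre, and form $X\#_AH$. It has a volume
form without poles.

A nonseparating curve in the one-holed torus of Lemma~\ref{flat} gives a neck,
with $\eta$ supported over this one-holed torus. Multiplying the volume form by a
circle-valued function supported there, we make the neck straight. So $X\#_AH$ is
a block.
\end{construction}

We need one manifold with a neck that is not straight.

\begin{construction}\label{shim}
Take a maximal order in an indefinite quaternion division algebra over~$\Q$. A
torsion-free subgroup of finite index in its group of norm one units is the
fundamental group of a closed hyperbolic surface~$\varSigma$, of genus~$g$. It
acts on the order preserving a unimodular symplectic form, the principal
polarisation of~\cite[Ch.~43]{Vo}. This defines a flat $K$-bundle
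$S\to\varSigma$. For one of the two orientations of $\varSigma$ we have
$\deg V=2g-2$; see~\cite[\S3]{Wu}.

By~\eqref{deg}, $S$ has a volume form, and any nonseparating curve in
$\varSigma$ gives a neck with fibre~$K$. Since $R(S)$ is a K3 bundle
over~$\varSigma$, we have
\[
  s_3[R(S)]=3c_3[R(S)]=72(2-2g)\ne0.
\]
\end{construction}

\begin{proposition}\label{prod}
Let $X=B_1\times\cdots\times B_l\times S^\epsilon\times K^j$, where $l\ge1$, the
$B_i$ are blocks, and $\epsilon\in\{0,1\}$. If $X$ has dimension $n$ and
rank~$k$, then there is a Kummer manifold $X'$ containing $A(n-1-2k,k)$ with
$\rho(X')=\rho(X)$.
\end{proposition}
\begin{proof}
Let $A_1$ be the fibre of the neck of~$B_1$. If $l+\epsilon=1$, then $X$ itself
contains $A_1\times K^j$. Otherwise, apply Lemma~\ref{rim} to the first two
factors. We obtain a manifold with the class $\rho(X)$ that contains
$F=A_1\times P$. Here $P$ is the product of the manifold $M$ and the remaining
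factors, so $\rho(P)=0$.

Suppose that $P=B'\times P'$, where $B'$ has a neck. Apply Lemma~\ref{rim} to
$T\times B'$, and multiply by $A_1\times P'$. The result has $\rho=0$. It
contains $F$ and $F'=A_1\times M'\times P'$ disjointly, where $M'$ is the
manifold associated with~$B'$. By Lemma~\ref{add}, there is a manifold with the
class $\rho(X)$ that contains~$F'$. As $\rho(M')=0$, we can repeat this step.

One step replaces a block with fibre $A'$ by $A'\times T$, and two steps replace
$S$ by $K\times T$. We end with a product of copies of $T$ and~$K$, of dimension
$n-1$ and rank~$k$.
\end{proof}

\section{Toric degenerations}
Here we construct blocks and calculate their characteristic numbers. Fix $m\ge4$
and an admissible $A=A(a,b)$ with $a+2b=m-1$.

The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$ cut $\R^{m-1}$ into unimodular
simplices. Set $e_0=-e_1-\cdots-e_{m-1}$. The vertices of each simplex form a
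closed path that uses each of the steps $e_0,\ldots,e_{m-1}$ once. Let $\tau_0$
be the resulting triangulation of the cube $[0,N/2]^{m-1}$.

Let $v$ be the centre of this cube. The simplices containing the edge
$[v,v+e_1+e_2]$ come in pairs, which differ in the order of the steps $e_1$
and~$e_2$. The union of a pair is the join of a simplex with the square
\[
  v,\quad v+e_1,\quad v+e_2,\quad v+e_1+e_2 .
\]
Replacing the edge by the other diagonal of this square, we get a second
unimodular triangulation~$\tau_1$. It also refines the subdivision into unit
cubes.

Both triangulations are induced on each unit cube by a function that is convex on
that cube. For $\tau_0$ take $f=\sum_{i<j}\varphi(x_i-x_j)$, where $\varphi$ is
the piecewise linear interpolation of $t^2$ at the integers. For $\tau_1$, set
$\ell=x_1-x_2$, so that $\ell(v)=0$. The function $f-|\ell|$ is linear across the
hyperplane $\ell=0$, and is still bent along the others. Add $\varepsilon|\ell|$
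to its values at the lattice points, and then lower the value at $v+e_1$
by~$3\varepsilon$. For small $\varepsilon>0$ this restores the diagonal
$[w,w+e_1+e_2]$ for each $w\ne v$ with $\ell(w)=0$, and selects the other
diagonal for $w=v$.

\begin{construction}\label{mum}
Let $W=\E\times_C\cdots\times_C\E$, with $m-1$ factors. This is a toroidal
variety. Its dual complex over each cusp is the torus $(\R/N\Z)^{m-1}$, divided
into unit cubes. Extend $\tau=\tau_0$ or $\tau_1$ to this torus by the
reflections $x_i\mapsto-x_i$. By~\cite{KKMS}, the extended triangulation defines
a crepant projective resolution $X_\tau\to W$. The fibres of $X_\tau$ over the
cusps are reduced divisors with normal crossings. Their components $D_w$ are
toric manifolds, indexed by the vertices $w$ of the triangulation.

Choose $b$ disjoint pairs of factors of~$W$, and let $\iota_j$ act by $-1$ on the
$j$th pair. The action lifts to~$X_\tau$, as the triangulation is invariant.
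Since $N$ is even, $-1$ fixes no node of a singular fibre of~$\E$. So near a
point of $W$ fixed by $\prod_{j\in J}\iota_j$, the $2|J|$ factors involved are
smooth over~$C$, and they split off from both $W$ and~$X_\tau$. It follows that
the action has the required local form. The normal bundle of the fixed set of
$\iota_j$ is the pullback of $\lambda^{-1}\oplus\lambda^{-1}$.

Choose an invariant K\"ahler form whose class is a positive multiple of the sum
of the pullbacks of one ample class on~$\E$, corrected by divisors over the
cusps. After rescaling, the equivariant Moser theorem identifies a smooth fibre
with~$A$. The canonical bundle of $X_\tau$ is the pullback of
$\T^*C\otimes\lambda^{m-1}$, which has even degree. Hence $X_\tau$ has a
fibrewise constant volume form with a single pole, of even order, along a smooth
fibre. Let $B_\tau$ be the block obtained from $X_\tau$ by
Construction~\ref{cap}.
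\end{construction}

For a unimodular simplex $\sigma$, let $w_1,\ldots,w_m$ be the linear parts of its
barycentric coordinates, and set
\[
  s_\mu(\sigma)=\frac{s_\mu(w_1,\ldots,w_m)}{w_1\cdots w_m}
\]
for a partition $\mu$ of~$m$. Let $\alpha_\mu$ be the sum of $s_\mu(\sigma)$ over
the $(m-1)!$ simplices of $\tau_0$ in one unit cube. Let $\beta_\mu$ be the sum
over the simplices of $\tau_0$ minus the sum over those of~$\tau_1$. We shall see
that these rational functions are integer constants.

\begin{lemma}\label{loc}
Let all parts of $\mu$ be $\ge3$, or let $b=0$ and all parts be~$\ge2$. Then
\[
  s_\mu[R(B_{\tau_0})]=2^{-b}cN^{m-1}\alpha_\mu,\qquad
  s_\mu[R(B_{\tau_0})]-s_\mu[R(B_{\tau_1})]=2^{m-1-b}c\,\beta_\mu .
\]
\end{lemma}
\begin{proof}
Let $D$ be the sum of the fibres over the cusps. The bundle of relative
logarithmic differentials of $X_\tau$ over $C$ is the pullback of
$\lambda^{\oplus(m-1)}$. So the $K$-theory class of $\T X_\tau(-\log D)$ is pulled
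back from~$C$. Since
\[
  \T X_\tau=\T X_\tau(-\log D)+\sum_w\bigl(\mathcal O(D_w)-1\bigr),
\]
we have $s_i(\T X_\tau)=\sum_wD_w^i$ for $i\ge2$. For $H$ and $A\times\C P^1$
these classes vanish. By~\eqref{sum} and Lemma~\ref{sres}, we get
$s_\mu[R(B_\tau)]=2^{-b}s_\mu[X_\tau]$.

A neighbourhood of a special fibre is a lattice quotient of an open subset of a
toric variety~\cite{Mu}, and a compact torus of rank $m-1$ acts on it fibrewise.
The fixed points correspond to the top-dimensional simplices, and the weights at
a fixed point are $w_1,\ldots,w_m$. By localisation, each cusp contributes the
sum of the $s_\mu(\sigma)$ over all simplices in $(\R/N\Z)^{m-1}$.

The same argument applies to the unreflected periodic triangulation. It shows that
$\alpha_\mu$ is the constant $\prod_{i\in\mu}(\sum_wD_w^i)$, counted per vertex
of that triangulation. So a reflected unit cube also contributes~$\alpha_\mu$,
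and the first formula follows. The change of diagonal occurs $2^{m-1}$ times at
each cusp, and $\beta_\mu$ is constant by~\eqref{beta} below. This gives the
second formula.
\end{proof}

We recall some standard facts about the permutohedral toric manifold $P_m$ of
dimension $m-1$; see, for instance,~\cite{HK}. It has two birational maps to
$\C P^{m-1}$, related by the Cremona transformation. Let $h$ and $h'$ be the
pullbacks of the hyperplane class. Then
\[
  c_1(P_m)=h+h',\qquad h^t(h')^{m-1-t}[P_m]=\binom{m-1}t .
\]
For $0<p<m$ there are $\binom mp$ invariant divisors isomorphic to
$P_p\times P_{m-p}$. With subscripts denoting the factors, such a divisor has
normal class $-(h_1+h_2')$, and $h+h'$ restricts to $h_1'+h_2$ on it.

\begin{lemma}\label{num}
We have $\alpha_{(m)}=(-1)^{m-1}\binom{2m-2}{m-1}\ne0$. If $(i,j)$ is one of
\[
  (2,3),\quad(3,3),\quad(3,4),\quad(4,4),\quad(4,6)
\]
and $m=i+j$, then the vectors $(\alpha_{(m)},\alpha_{(i,j)})$ and
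$(\beta_{(m)},\beta_{(i,j)})$ are linearly independent.
\end{lemma}
\begin{proof}
In the unreflected triangulation each $D_w$ is $P_m$, and its normal bundle is
its canonical bundle. Therefore
\[
  \alpha_{(m)}=(-h-h')^{m-1}[P_m]=(-1)^{m-1}\sum_t\binom{m-1}t^2,
\]
as claimed. The difference $\alpha_{(i,j)}-\alpha_{(m)}$ is the sum of
$D_w^iD_{w'}^j$ over the neighbours $w'$ of one vertex~$w$. The intersection
$D_w\cap D_{w'}$ is some $P_p\times P_{m-p}$, on which $D_w=-(h_1'+h_2)$ and
$D_{w'}=-(h_1+h_2')$. Expanding, with $p=t+t'+1$, we obtain
\begin{align*}
  \alpha_{(i,j)}-\alpha_{(m)}
  &=(-1)^m\sum_{t,t'}\tbinom m{t+t'+1}\tbinom{i-1}t\tbinom{j-1}{t'}
    \tbinom{t+t'}t\tbinom{m-2-t-t'}{i-1-t}\\
  &=(-1)^m\frac{2(m-1)!}{(i-1)!\,(j-1)!}\sum_{t,t'}
    \frac{\binom{i-1}t^2\binom{j-1}{t'}^2}{t+t'+1}.
\end{align*}
The second equality uses $\frac m{p(m-p)}=\frac1p+\frac1{m-p}$ and the symmetry
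$p\leftrightarrow m-p$.

We turn to~$\beta_\mu$. Set $x_0=0$. The simplices that are changed are joins of
a half of the square with a simplex of its link. The latter correspond to the
orderings of the $m-2$ indices other than $1$ and~$2$, that is, to the fixed
points of $Z=P_{m-2}$. Fix such an ordering, with first index $f$ and last
index~$l$. The link vertices carry the tangent weights of~$Z$. The vertices of the
square carry the weights
\[
  u-x_1,\quad u-x_2,\quad x_l-u,\quad x_1+x_2-x_f-u,
\]
where $u$ is fixed by requiring the weight of the omitted vertex to be zero. The
four choices of $u$ are the poles of one rational function, and their residues
give the two old terms minus the two new terms. Now sum over the fixed points
of~$Z$, at which $x_f$ and $-x_l$ represent $h$ and~$h'$. We get
\begin{equation}\label{beta}
  \beta_\mu=\Bigl\langle\text{coefficient of $u^{-1}$ in }\;
  \frac{\prod_{i\in\mu}\bigl(Q_i+s_i(\T Z)\bigr)}{u^2(u+h)(u+h')},\;[Z]\Bigr\rangle ,
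\end{equation}
where $Q_i=2u^i+(-u-h)^i+(-u-h')^i$ and the fraction is expanded at $u=\infty$.
In particular, $\beta_\mu$ is an integer.

A monomial $u^{m-p-q}(u+h)^p(u+h')^q$ in the numerator contributes
\[
  I(p,q)=\sum_t\binom{p-1}t\binom{q-1}{m-3-t}\binom{m-3}t,
\]
where $\binom{-1}t=(-1)^t$. Therefore
\[
  \beta_{(m)}=2I(0,0)+2(-1)^mI(m,0)
  =(-1)^{m-1}2^{m-2}-2\sum_t(-1)^t\tbinom{m-1}t\tbinom{m-3}t .
\]
These formulae give the following values.
\[
\begin{array}{c|rrrrr}
 (i,j)&(2,3)&(3,3)&(3,4)&(4,4)&(4,6)\\ \hline
 \alpha_{(m)}&70&-252&924&-3432&-48620\\
 \alpha_{(i,j)}&-60&540&-3528&26512&1022120\\
 \beta_{(m)}&10&-28&28&-24&-396
\end{array}
\]
If the two vectors were dependent, then $\beta_{(i,j)}$ would be equal to
$\beta_{(m)}\alpha_{(i,j)}/\alpha_{(m)}$. The reduced denominators of
$\alpha_{(i,j)}/\alpha_{(m)}$ are $7$, $7$, $11$, $429$ and~$221$. So this number
is not an integer, except for $(i,j)=(3,3)$, where it is~$60$.

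In that case the terms involving $s_3(\T Z)$ vanish, because the coefficient of
$u^3$ in $Q_3$ is zero. Hence
\[
  \beta_{(3,3)}=4I(0,0)-8I(3,0)+2I(6,0)+2I(3,3)=-32-16-12+24=-36\ne60.\qedhere
\]
\end{proof}

\begin{remark}
Formula~\eqref{beta} is an instance of Totaro's description~\cite{To} of the
change in bordism class under a flop. It gives the characteristic numbers of the
projectivisation of a sum of four line bundles over~$Z$, with an altered stably
complex structure of the kind used in~\cite{LP}.
\end{remark}

\begin{construction}\label{todd}
For $b\ge2$, apply Construction~\ref{cap} to $\E\times K^b$, whose smooth fibre
over $C$ is $A(1,b)$. By~\eqref{sum} and~\eqref{zero}, the resulting block has
the class $[\E]\rho(K)^b$. Since $c_1^2[\E]=0$ and $c_2[\E]=cN$, this class is
$\frac{cN}{24}\rho(K)^{b+1}$.
\end{construction}

\section{Special unitary bordism}
\subsection*{Basics}
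Let $\varLambda_n$ be the image of $\OSU_{2n}$ in~$\OU_{2n}$. By
Novikov~\cite{No},
\[
  \OSU\otimes\Q=\Q[y_2,y_3,\ldots],
\]
where $y_m$ can be any class of dimension $m$ with $s_m(y_m)\ne0$. We take
$y_2=\rho(K)$ and $y_3=\rho(S)$. In this section all partitions have
parts~$\ge2$. The monomials $y_\mu=\prod_{i\in\mu}y_i$ with $|\mu|=n$ form a
basis of $\varLambda_n\otimes\Q$, and we denote their number by~$r_n$.

The \emph{height} of a partition is the sequence
\[
  (\text{number of parts},\ \text{number of $2$s},\ \text{number of $3$s},\
  \text{number of $5$s}).
\]
Heights are ordered lexicographically, and they add under unions of partitions.
A class \emph{has leading term $y_\mu$} if it is the sum of $y_\mu$ and a
combination of monomials of greater height.

\subsection*{Symplectic Calabi--Yau representatives}
We shall split partitions into \emph{pieces}, each of which is assigned a rank.
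The pieces and their allowed ranks are as follows, where $m\ge5$.
\[
\begin{array}{c|ccccc}
 \text{piece}&(2)&(3)&(2,2,2)&(4)&(m)\\ \hline
 \text{rank}&1&1&2&0&0,\ldots,\lfloor\frac{m-1}2\rfloor
\end{array}
\]
\[
\begin{array}{c|ccccc}
 \text{piece}&(2,3)&(3,3)&(3,4)&(4,4)&(4,6)\\ \hline
 \text{rank}&0&0,1,2&0,\ldots,3&0,\ldots,3&0,\ldots,4
\end{array}
\]
The pieces $(2)$ and $(3)$ correspond to $K$ and~$S$.

\begin{lemma}\label{piece}
Let $\mu$ be a piece other than $(2)$ and $(3)$, and let $b$ be an allowed rank.
Then some rational combination of classes $\rho(B)$, where the $B$ are blocks of
dimension $|\mu|$ and rank~$b$, has leading term~$y_\mu$.
\end{lemma}
\begin{proof}
For $(2,2,2)$ use Construction~\ref{todd}. In the other cases the torus
$A(|\mu|-1-2b,b)$ is admissible, so Construction~\ref{mum} applies. If $\mu$ has
one part, use $B_{\tau_0}$, for which $s_\mu\ne0$ by Lemmata~\ref{loc}
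and~\ref{num}.

If $\mu=(i,j)$, the same lemmata give a combination of $\rho(B_{\tau_0})$ and
$\rho(B_{\tau_1})$ with $s_{i+j}=0$ and $s_{(i,j)}\ne0$. The number $s_{(i,j)}$
vanishes on all monomials except $y_{i+j}$ and $y_iy_j$. So the combination does
not involve $y_{i+j}$, and does involve~$y_iy_j$. In each of the five cases,
every other partition of $i+j$ into two or more parts has greater height
than~$(i,j)$.
\end{proof}

Define
\[
  k(n)=\begin{cases}
   0&\text{if $n=4$ or $5$},\\
   \lceil n/3\rceil&\text{if $n$ is even and $n\ge30$},\\
   \lceil(n-4)/3\rceil&\text{for all other $n\ge6$}.
  \end{cases}
\]

\begin{lemma}\label{split}
Let $\mu$ be a partition of $n\ge4$. If $n<30$, assume that $\mu\ne(2,\ldots,2)$.
Then $\mu$ can be split into pieces with allowed ranks adding up to~$k(n)$, so
that at most one piece is $(3)$, and at least one piece is neither $(2)$
nor~$(3)$.
\end{lemma}
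\begin{proof}
For $n=4$ and $5$, the partition is itself a piece, of rank~$0$. Let $n\ge6$, and
let $p$ be the number of $2$s in~$\mu$. By forming more or fewer pieces
$(2,2,2)$, we can give the $2$s any total rank from $\lceil2p/3\rceil$ to~$p$. So,
once the other pieces are chosen, the possible total ranks form an interval of
integers. Note that each piece other than $(4)$ and $(2,3)$ allows a rank of at
least one third of its size.

\smallskip
\noindent\textbf{Case 1} ($k(n)=\lceil(n-4)/3\rceil$) Group the $3$s in pairs and
the $4$s in pairs, as far as possible. Let $\epsilon\in\{0,1\}$ be the number of
unpaired~$3$s. The smallest total rank is $\lceil2p/3\rceil+\epsilon$. The
largest is at least $(n-4)/3$, and so at least~$k(n)$. If some piece of size
$\ge4$ contains no~$2$, then $n-4\ge2p+3\epsilon$. Hence the smallest total is at
most $k(n)$, and we are done.

Otherwise $\mu=(2,\ldots,2,3)$, so $n$ is odd and $n\ge7$. Use one piece $(2,3)$.
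The total ranks then run from $\lceil(n-5)/3\rceil$ to $(n-5)/2$, and this
interval contains~$k(n)$.

\smallskip
\noindent\textbf{Case 2} ($n\ge30$ is even) If the number of $4$s is odd and
$\mu$ has a part $3$ or~$6$, first form one piece $(3,4)$ or~$(4,6)$. Then group
the remaining $3$s and $4$s in pairs as before. The smallest total rank is
$\lceil2p/3\rceil+\epsilon$, which is at most $\lceil n/3\rceil$. If no piece
$(4)$ is left, then the largest total is at least~$n/3$.

If a piece $(4)$ is left, then $\mu$ has no part $3$ or~$6$. Each of the other
pieces $(2)$, $(5)$, $(4,4)$ and $(m)$ with $m\ge7$ allows a rank of at least
$3/8$ of its size. As $n>28$, the largest total is at least
\[
  \tfrac38(n-4)>\tfrac13(n-1)\ge k(n)-1 .
\]
So the total $k(n)$ is attained in either situation.

Finally, suppose that $\mu$ consists of $2$s and at most one~$3$. Then $k(n)$ is
the smallest total, and attaining it requires a piece $(2,2,2)$.
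\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\ge4$. Set $r=r_n-1$ if $n$ is even and $n\le28$, and $r=r_n$ otherwise.
Then there are linearly independent classes $z_1,\ldots,z_r\in\varLambda_n$ such
that every nonzero class
\[
  a_1z_1+\cdots+a_rz_r,\qquad a_i\in\Z,\quad a_i\ge0,
\]
is represented by a closed connected symplectic manifold of real dimension $2n$
with $c_1=0$.
\end{theorem}
\begin{proof}
Set $k=k(n)$ and $A=A(n-1-2k,k)$. We have $n-1-2k\ge3$, so $A$ is admissible and
has a factor~$T$. Let $\mathcal S\subset\varLambda_n$ be the set of classes
$\rho(X)$, where $X$ is a Kummer manifold containing~$A$. By
Construction~\ref{res}, each of them is represented by a symplectic Calabi--Yau
manifold. By Lemma~\ref{add}, the set $\mathcal S$ is closed under addition. It
remains to show that $\mathcal S$ spans a subspace of dimension at least~$r$.

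Let $\mu$ be as in Lemma~\ref{split}, and split it into pieces. Multiply the
classes given by Lemma~\ref{piece}, using $\rho(K)$ and $\rho(S)$ for the pieces
$(2)$ and~$(3)$. The product has leading term~$y_\mu$. It is a rational
combination of classes
\[
  \rho(B_1\times\cdots\times B_l\times S^\epsilon\times K^j),\qquad
  l\ge1,\quad\epsilon\le1,
\]
of products of dimension $n$ and rank~$k$. By Proposition~\ref{prod}, all these
classes lie in~$\mathcal S$. Classes with distinct leading terms are linearly
independent, and we have found $r$ of them in the span of~$\mathcal S$.
\end{proof}

\begin{corollary}\label{cor}\
\begin{itemize}
\item[(a)] Let $n\ge5$ be odd, or let $n\ge30$. Then the classes of symplectic
Calabi--Yau manifolds have positive lower density in~$\varLambda_n$. In
particular, a polynomial in Chern numbers that vanishes on all of them vanishes
on all $SU$-manifolds of dimension~$n$.
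\item[(b)] For every $n\ge5$, a linear combination of Chern numbers is bounded on
symplectic Calabi--Yau manifolds of dimension $n$ if and only if it vanishes on
all $SU$-manifolds of that dimension.
\end{itemize}
\end{corollary}
\begin{proof}
In (a), the classes $z_i$ generate a subgroup of finite index in~$\varLambda_n$,
and they span a cone with nonempty interior.

In (b), a bounded linear function vanishes on the semigroup~$\mathcal S$. If $n$
is even, it also vanishes on $y_2^{n/2}$, by Construction~\ref{todd} with
$b=n/2-1$ and $N\to\infty$. So for every $\mu$ it vanishes on a class with leading
term~$y_\mu$, and these classes form a basis.
\end{proof}

\subsection*{Concluding remarks}
Theorem~\ref{main} rules out equations and two-sided linear bounds. It does not
rule out inequalities, and it leaves the following open.

\begin{question}
For large $n$, is every class in $\OSU_{2n}$ represented by a connected
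symplectic Calabi--Yau manifold? Can the manifold be chosen simply connected?
\end{question}

Our method gives a cone rather than a subgroup because Lemma~\ref{add} adds
classes but does not subtract them. The fundamental group is used in an essential
way, both in Lemma~\ref{flat} and in Lemma~\ref{rim}.

The exceptional even dimensions arise because Lemma~\ref{add} only adds manifolds
of the same rank, while the single piece $(4)$ has rank zero. A block with fibre
$A(1,1)$ and $s_4\ne0$ would allow that piece to have rank one. The proof of
Lemma~\ref{flat} does not reach this case.

\end{document}
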